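\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\D}{\mathscr{D}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\Cat}{\mathcal{C}\mathit{at}}
\newcommand{\CAT}{\mathcal{C}\mathit{AT}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\sSet}{\mathrm{sSet}}
\newcommand{\Hot}{\mathsf{Hot}}
\newcommand{\Space}{\mathsf{Space}}
\newcommand{\Setex}{\mathsf{Set}_{\mathsf{ex}}}
\newcommand{\Setpos}{\mathsf{Set}_{\mathsf{pos}}}
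\newcommand{\cchom}{\mathsf{Hom}_{\mathsf{cc}}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\tint}{{\textstyle\int}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\cosk}{cosk}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\supp}{supp}

\title{The free cocompletion of a point, with and without countable choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shulman proved that setoids are the free cocompletion of a point relative to a class of 1-truncated derivators. He conjectured that an absolute free cocompletion can be built constructively, with three reflective localizations in each finite dimension. We construct it, as a left derivator, by localizing simplicial sets. Kan complexes form a reflective localization of it, as do the three predicted kinds of $n$-groupoid, and these localizations are derivators.

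Cocontinuous morphisms out of the derivator of Kan complexes correspond exactly to the objects $M$ whose constant diagram on an infinite zigzag has colimit $M$. We show that this restriction can be dropped if and only if countable choice holds. Indeed, countable choice is equivalent to the absolute free cocompletion having limits as well as colimits.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

How much choice is needed to characterize the homotopy theory of spaces by a universal property? Classically, by work of Heller and Cisinski~\cite{Hel,Cis04,Cis08}, the derivator of spaces is the free cocompletion of a point: a cocontinuous morphism from it to a derivator $\D$ amounts to an object of $\D(\one)$. Shulman~\cite{Shu} adapted derivators to constructive mathematics and proposed this property as a test for a constructive theory of spaces. His main theorem is a truncated version of it. The derivator $\Setex$ of setoids is a \emph{relative} free cocompletion of a point, meaning that it has the universal property with respect to $\Setex$-local targets. He left open whether an \emph{absolute} one exists. Conjecture~8.1 of~\cite{Shu} predicts that one can be made from simplicial, semisimplicial or cubical sets, and that for each finite $n$ it has three reflective localizations: the $n$-groupoids whose top-dimensional cells form setoids, equivalence relations, or sets.

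There is an evident candidate. Henry~\cite{Hen19}, and then Gambino, Sattler and Szumi{\l}o~\cite{GSS}, established the Kan--Quillen model structure constructively. More recently Sattler has announced a model of homotopy type theory that constructively presents spaces~\cite{Sat}; see also~\cite{CHS}. We know of no earlier proof of a constructive universal property among derivators for any untruncated theory.

The conjecture has two readings. The formal definition of a free cocompletion in~\cite{Shu} concerns \emph{left} derivators, which have only colimits, whereas the proposed test asks for a derivator, which also has limits. We settle both, and the answers differ.

For left derivators the conjecture is true. There is a localization $\Hot$ of simplicial sets such that
\[ \cchom(\Hot,\D)\simeq\D(\one) \]
for \emph{every} left derivator $\D$ (Theorem~\ref{thm:absolute}). The Kan--Quillen model structure gives a derivator $\Space$, which is a reflective localization of $\Hot$ (Theorem~\ref{thm:reflective}). For each $n\ge 0$, the three kinds of $n$-groupoid form further reflective localizations, and each is a derivator and a relative free cocompletion of a point (Theorem~\ref{thm:truncations}). Along the way we classify all relative free cocompletions of a point (Corollary~\ref{cor:classify}).

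The difference between $\Hot$ and $\Space$ is measured by one category, the \textbf{ray}
\[ L=(0\to 1\leftarrow 2\to 3\leftarrow\cdots). \]
For every left derivator $\D$, evaluation at the point is an equivalence
\[ \cchom(\Space,\D)\simeq\{\,M\in\D(\one)\mid \colim_L M\to M\text{ is invertible}\,\} \]
(Theorem~\ref{thm:space}). So Shulman's truncation hypothesis on the target can be replaced by a single condition, which is necessary and sufficient, and which is automatic in classical mathematics.

Constructively it is not automatic, and changing the model of spaces does not help. We prove that a \emph{derivator} with the absolute universal property exists if and only if countable choice holds, in which case it is $\Space$ (Theorem~\ref{thm:choice}). Thus the second reading of the conjecture is equivalent to countable choice, and is unprovable even in ZF with a universe. Under excluded middle the equivalence persists if only derivators are allowed as targets. The reason is that an abstract derivator may see the natural numbers as a nonstandard model does, and then the ray is disconnected.

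Sections~\ref{sec:localizers} and~\ref{sec:hot} adapt Grothendieck's theory of basic localizers, as developed by Maltsiniotis~\cite{Mal} and Cisinski~\cite{Cis04,Cis08}; see also~\cite{Hor}. The plan of those sections is classical. What changes is that the smallest localizer need no longer consist of the weak homotopy equivalences, and the remaining sections determine how it differs.

\subsection*{Background theory}
As in~\cite{Shu}, we use a constructive set theory with quotients and a universe of small sets; for definiteness, take IZF with a universe. Choice and excluded middle are assumed only where stated. Impredicativity is used to define a least localizer as an intersection, but the construction of $\Space$ and its truncations and the proofs of their universal properties do not involve this. A small set is \textbf{projective} if every surjection onto it splits, whether its domain is small or large. (Small domains suffice if the universe satisfies collection.) \textbf{Countable choice} says that $\N$ is projective.

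\section{Localizers}\label{sec:localizers}

We first recall the definitions of~\cite[\S\S3, 5, 6]{Shu}. Write $A_0$ for the set of objects of a category $A$, and regard sets as discrete categories. A 2-functor $\D:\Cat\op\to\CAT$ is a \textbf{prederivator}. It is a \textbf{left derivator} if:
\begin{itemize}[leftmargin=5em]
\item[(Der1)] $\D(\sum_{p\in P}A_p)\to\prod_p\D(A_p)$ is an equivalence when $P$ is projective.
\item[(Der2)] The restriction $\iota^*:\D(A)\to\D(A_0)$ is conservative.
\item[(Der3L)] Each restriction $u^*$ has a specified left adjoint $u_!$.
\item[(Der4L)] For $u:A\to B$ and $v:J\to B$ with $J$ a set, the mate $q_!r^*\to v^*u_!$ is invertible, where $r$ and $q$ are the projections of $(u/v)$ to $A$ and $J$.
\end{itemize}
It is a \textbf{derivator} if the duals (Der3R) and (Der4R) also hold. Morphisms are pseudonatural transformations. A morphism is \textbf{cocontinuous} if it commutes with all $u_!$ via the canonical mates, and $\cchom$ denotes the category of these.

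In a left derivator, the base change mate is invertible for every comma square, and for every pullback of a split opfibration~\cite[Lemmas 3.6 and 3.7]{Shu}. Taking conjugates in the first statement, a left derivator with (Der3R) is a derivator. Cocontinuity need only be checked for functors $u$ with discrete codomain~\cite[Lemma 3.9]{Shu}.

A functor from $p:E\to I$ to $q:F\to I$ over a set $I$ is a \textbf{$\D$-equivalence} if the induced map $p_!p^*\to q_!q^*$ is invertible. We say $\D$ is \textbf{$\T$-local} if all $\T$-equivalences are $\D$-equivalences. A left derivator $\T$ with an object $t\in\T(\one)$ is \textbf{free among} a class of left derivators if evaluation at $t$ is an equivalence $\cchom(\T,\D)\to\D(\one)$ for each $\D$ in the class. It is a \textbf{relative free cocompletion of a point} if this holds with $t$ terminal, for the class of $\T$-local left derivators.

We identify an $I$-indexed family of categories with its sum, an object of $\Cat/I$. An assertion about a family of maps always refers to this sum; without choice, that is stronger than an assertion about each member. For $p:E\to C$, put $E/c=(p/c)$ and $E/C_0=\sum_cE/c$.

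\begin{defn}
A \textbf{localizer} $\W$ consists of a class $\W_I$ of morphisms of $\Cat/I$ for each small set $I$, such that:
\begin{enumerate}[label=(L\arabic*),leftmargin=3.5em]
\item Every morphism that becomes invertible in $(\Cat/I)[\W_I^{-1}]$ is in $\W_I$.
\item For $e:J\to I$, pullback along $e$ sends $\W_I$ into $\W_J$, and composition with $e$ sends $\W_J$ into $\W_I$.
\item If $I=\sum_{p\in P}I_p$ with $P$ projective, and the restriction of $u$ to each $I_p$ is in $\W_{I_p}$, then $u\in\W_I$.
\item Each projection $E\times\two\to E$ is in $\W_I$, where $\two=(0\to1)$.
\item Given $E\xrightarrow{u}F\to C\to I$, if $E/C_0\to F/C_0$ is in $\W_{C_0}$, then $u\in\W_I$.
\end{enumerate}
For a small category $A$, let $\W_A$ consist of the maps $f$ in $\Cat^A$ with $\sum_af_a\in\W_{A_0}$.
\end{defn}

Note that (L1) implies the 2-out-of-3 property. Now fix a left derivator $\D$ and $M\in\D(\one)$, and let $M_E\in\D(E)$ be the constant diagram. For $p:E\to C$ put
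\[ \br{E}_C=p_!M_E. \]
The counits make this a functor $\Cat/C\to\D(C)$. Let $\W^M_I$ be the class of maps inverted by $\br{-}_I$.

\begin{lem}\label{lem:WM}
$\W^M$ is a localizer. Moreover, under the hypothesis of (L5), the map $\br{u}_C$ is invertible.
\end{lem}
\begin{proof}
For $v:C\to C'$ and a function $e:J\to I$, composition of adjoints and (Der4L) give natural isomorphisms
\[ v_!\br{E}_C\cong\br{E}_{C'},\qquad \iota^*\br{E}_C\cong\br{E/C_0}_{C_0},\qquad e^*\br{E}_I\cong\br{e^*E}_J. \]
These give (L2), and with (Der1) they give (L3). With (Der2) they give the last claim and hence (L5). Axiom (L1) holds for the class inverted by any functor. Finally, $E\times\two\to E$ has a fully faithful adjoint, so restriction along it is fully faithful, which gives (L4).
\end{proof}

Let $p_F:\tint F\to A$ denote the Grothendieck construction of $F\in\Cat^A$.

\begin{lem}\label{lem:basic}
Let $\W$ be a localizer.
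\begin{enumerate}[label=(\alph*)]
\item A functor over $I$ that is invertible up to finite zigzags of natural transformations is in $\W_I$. This includes adjoints, and maps $E\to I$ whose fibers have specified initial, or terminal, objects.
\item If $f\in\W_A$, then $\tint f\in\W_I$ for any $A\to I$. In particular, $\W_I$ is stable under $-\times_IA$.
\item $\W_I$ is stable under $(-)\op$. Hence (b) also holds for the contravariant Grothendieck construction.
\end{enumerate}
\end{lem}
\begin{proof}
By (L4), the two sections of $E\times\two\to E$ become equal in the localization, so (a) follows from (L1). For (b), the functors $(\tint F)/a\to F_a$ are natural in $F$ and have specified right adjoints, so (a) and (L5) apply. For (c), the twisted arrow category gives a natural span $E\op\leftarrow\mathrm{Tw}(E)\to E$. Its legs are the Grothendieck constructions of $e\mapsto e/E$ and $e\mapsto(E/e)\op$. These categories have specified initial objects, so both legs are in $\W_I$.
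\end{proof}

\section{The left derivator of a localizer}\label{sec:hot}

Fix a localizer $\W$, and define a prederivator by
\[ \Hot_\W(A)=\Cat^A[\W_A^{-1}]. \]
We do not require its hom-sets to be small. The constant diagram $*$ at $\one$ is terminal, because an adjunction between functors preserving the inverted maps descends to the localizations.

Let $L_n\subset L$ be the full subcategory on $\{0,\dots,n\}$. Two maps $X\to Y$ in $\Cat^A$ are \textbf{homotopic} if they are the two ends of a map $X\times L_n\to Y$. The important feature of the next lemma is that its zigzag has a fixed length.

\begin{lem}\label{lem:fractions}
Any two parallel morphisms in $\Hot_\W(A)$ can be written as $w^{-1}f$ and $w^{-1}g$, with $f,g$ in $\Cat^A$ and $w\in\W_A$. They are equal if and only if there are $v\in\W_A$ and a zigzag of 2-cells in $\Cat^A$ of the form
\[ vf\Leftarrow\cdot\Rightarrow\cdot\Leftarrow\cdot\Rightarrow vg. \]
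\end{lem}
\begin{proof}
Homotopic maps become equal in $\Hot_\W(A)$. We show that $\W_A$ has a calculus of left fractions~\cite{GZ} in the quotient of $\Cat^A$ by homotopy.

For a span $X\xleftarrow{w}Z\xrightarrow{f}Y$, let $C(w,f)$ be its objectwise Grothendieck construction. Its three inclusions are related by $i_Xw\Leftarrow i_Z\Rightarrow i_Yf$. The map $i_Y$ factors as
\[ Y\to\tint(Z\to Y)\to C(1_Z,f)\to C(w,f). \]
The first two maps have adjoints, and if $w\in\W_A$ then so is the third, by (L3) and Lemma~\ref{lem:basic}(b). Thus $i_Y\in\W_A$, which is the Ore condition.

For cancellation, let $f,g:X\to Y$, let $w:X'\to X$ be in $\W_A$, and let $H:X'\times L_n\to Y$ be a homotopy from $fw$ to $gw$. Let $Z$ be the construction $C$ applied to $X+X\leftarrow X'+X'\to X'\times L_n$. Then $f,g,H$ define $h:Z\to Y$, while the codiagonal and $w$ define $d:Z\to X$. The map $X'\times L_n\to Z$ is in $\W_A$, as is its composite with $d$, so $d\in\W_A$. In $C(d,h)$ we have $i_Xd\Leftarrow i_Z\Rightarrow i_Yh$, with $v=i_Y\in\W_A$. Restricting to the two copies of $X$ in $Z$ gives $vf\Leftarrow\cdot\Rightarrow i_X\Leftarrow\cdot\Rightarrow vg$.

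By the calculus of fractions, $f$ and $g$ become equal just when they are homotopic after composition with a map in $\W_A$. The preceding paragraph with $w=1$ converts such a homotopy to one of the stated shape.
\end{proof}

The functor $\tint:\Cat^A\to\Cat/A$ has a left adjoint $\Theta_A$, given by $\Theta_A(E)_a=E/a$. Call a map in $\Cat/A$ an \textbf{$A$-equivalence} if $\Theta_A$ sends it into $\W_A$. The counit $\Theta_A\tint F\to F$ is in $\W_A$, as we saw in Lemma~\ref{lem:basic}(b). Hence the unit is an $A$-equivalence, and the adjunction identifies $\Hot_\W(A)$ with the localization of $\Cat/A$ at the $A$-equivalences.

\begin{prop}\label{prop:hot}
$\Hot_\W$ is a left derivator. For $u:A\to B$ and $E\in\Cat/A$ we have $u_!\Theta_A(E)\cong\Theta_B(E)$, the unit being the evident map $\Theta_A(E)\to u^*\Theta_B(E)$.
\end{prop}
\begin{proof}
Axiom (Der2) follows from Lemma~\ref{lem:fractions} and (L1). The functor in (Der1) is bijective on objects. It is full because we can choose a fraction for each $p\in P$, and assemble these using (L3). It is faithful because we can likewise choose and assemble the maps $v$ and the zigzags of Lemma~\ref{lem:fractions}.

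Every $A$-equivalence $E\to E'$ is a $B$-equivalence. To see this, apply (L5) to $E/B_0\to E'/B_0$ over $C=A/B_0$. Its slice at $(a,ua\to b)$ is $E/a\to E'/a$, so the hypothesis holds by (L2). Therefore the adjunction
\[ \Theta_B:\Cat/A\rightleftarrows\Cat^B:\tint u^* \]
descends to the localizations. This proves (Der3L) and the formula for $u_!$. Explicitly, $u_!F=\Theta_B(\tint F)$, and a map $\phi:F\to u^*G$ of $\Cat^A$ has transpose $(a,x,\beta:ua\to b)\mapsto G_\beta\phi_a(x)$.

It follows that the mate in (Der4L), at the object $\Theta_A(p:E\to A)$, is the family of functors
\[ (e,\ \alpha:pe\to a,\ \beta:ua\to vj)\longmapsto(e,\ \beta\circ u\alpha)\in E/vj \qquad (j\in J). \]
These have the left adjoints $(e,\beta)\mapsto(e,1_{pe},\beta)$, so the family is in $\W_J$.
\end{proof}

\begin{thm}\label{thm:universal}
For every left derivator $\D$, evaluation at $*$ is an equivalence from $\cchom(\Hot_\W,\D)$ to the full subcategory of objects $M\in\D(\one)$ with $\W\subseteq\W^M$.
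\end{thm}
\begin{proof}
For $F\in\Cat^A$ put $F\odot M=\br{\tint F}_A$. Base change for opfibrations makes $-\odot M$ a morphism from the prederivator $A\mapsto\Cat^A$ to $\D$, as in~\cite{Hel} and~\cite[Lemma 6.2]{Shu}. It is functorial in $M$, and $*\odot M\cong M$. Given $u:A\to B$ and $\phi:F\to u^*F'$, let $\bar\phi:\tint F\to\tint F'$ be the induced functor over $u$. By functoriality of mates, the composite
\[ F\odot M\to(u^*F')\odot M\cong u^*(F'\odot M) \tag{$*$} \]
is the transpose of $\br{\bar\phi}_B$.

Suppose $\W\subseteq\W^M$. By Lemma~\ref{lem:WM}, $\br{-}_A$ inverts $A$-equivalences, so $-\odot M$ descends to $\Hot_\W$. To check cocontinuity, take $\phi$ to be the unit $\Theta_AE\to u^*\Theta_BE$. Then $\bar\phi$ commutes with the maps from $E$ to $\tint\Theta_AE$ and to $\tint\Theta_BE$, both of which are $B$-equivalences. So $\br{\bar\phi}_B$ is invertible, as required.

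Conversely, let $G:\Hot_\W\to\D$ be cocontinuous and $M=G(*)$. For $F\in\Cat^A$, write $E=\tint F$ and let $s_F:*\to p_F^*F$ be the composite
\[ *\xleftarrow{\ \sim\ }\Theta_E(E)\longrightarrow p_F^*\Theta_A(E)\xrightarrow{\ \sim\ }p_F^*F \]
in $\Hot_\W(E)$. By Proposition~\ref{prop:hot} it exhibits $F$ as $(p_F)_!*$. Hence the transpose of $G(s_F)$ is an isomorphism $\theta_F:F\odot M\to GF$.

For $\phi$ as above we have $\bar\phi^*s_{F'}=p_F^*\phi\circ s_F$, because $\bar\phi$ and $\phi$ induce a strictly commuting map between the two defining zigzags. Applying $G$ and transposing shows that $(*)$ followed by $u^*\theta_{F'}$ equals $\theta_F$ followed by $GF\to Gu^*F'\cong u^*GF'$. The case $u=1$ says that $\theta$ is natural on $\Cat^A$, and the case $\phi=1$ says that it is a modification. Since $G$ inverts $\W$, we get $\W\subseteq\W^M$. Then $\theta$ descends to an isomorphism $-\odot G(*)\cong G$, natural in $G$.
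\end{proof}

\begin{cor}\label{cor:classify}
The $\Hot_\W$-equivalences are the maps in $\W$, and $\Hot_\W$ is a relative free cocompletion of a point. Every relative free cocompletion of a point is equivalent to $\Hot_\W$ for a unique localizer $\W$.
\end{cor}
\begin{proof}
For $p:E\to I$ and $K\in\Cat/I$, the formula for left extensions gives $p_!p^*K=E\times_IK$, naturally in $E$. So the first claim follows from Lemma~\ref{lem:basic}(b) and (L1), and the second from Theorem~\ref{thm:universal}.

If $\T$ is a relative free cocompletion with terminal object $t$, put $\W=\W^t$. Then $\Hot_\W$ is $\T$-local. We obtain cocontinuous morphisms in both directions that exchange $t$ and $*$, and the two universal properties make them inverse equivalences. Uniqueness follows from the first claim.
\end{proof}

We can also present $\Hot_\W$ by simplicial sets. Let $\Delta/X$ be the category of simplices of $X$, and call $f$ in $\sSet^A$ a \textbf{$\W$-map} if $\Delta/f\in\W_A$. Taking last vertices gives natural maps $\ell_E:\Delta/NE\to E$ and $\lambda_X:N(\Delta/X)\to X$, where $N$ is the nerve, and $\lambda_{NE}=N\ell_E$.

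\begin{prop}\label{prop:simplicial}
For $E\in\Cat^A$ and $X\in\sSet^A$, the map $\ell_E$ is in $\W_A$ and $\lambda_X$ is a $\W$-map. Hence $N$ and $\Delta/-$ identify $\Hot_\W$ with the localization of $A\mapsto\sSet^A$ at the $\W$-maps.
\end{prop}
\begin{proof}
We may assume $A$ is a set. The slice of $\ell_E$ at $e$ is $\Delta/N(E/e)\to E/e$. Appending the terminal object $1_e$ to each simplex is an endofunctor of $\Delta/N(E/e)$ that receives natural transformations from the identity and from a constant functor. So both families of slices map to $E_0$ by maps in $\W_{E_0}$, and (L5) applies.

An object $[n_0]\to\cdots\to[n_k]\to X$ of $\Delta/N(\Delta/X)$ determines a map $[k]\to[n_k]$, picking out the images of the last vertices. These maps form a natural transformation $\Delta/\lambda_X\Rightarrow\ell_{\Delta/X}$. By (L4) and (L1), $\lambda_X$ is a $\W$-map.
\end{proof}

An intersection of localizers is a localizer, so there is a least one, $\W_{\min}$. Put $\Hot=\Hot_{\W_{\min}}$. Since $\W_{\min}\subseteq\W^M$ for every $M$, we have proved:

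\begin{thm}\label{thm:absolute}
$\Hot$ is a localization of simplicial sets, is a left derivator, and is free among all left derivators.\qed
\end{thm}

\section{The derivator of simplicial sets}\label{sec:ssets}

We take the following from the literature.

\begin{thm}[\cite{Hen19,GSS}]\label{thm:KQ}
There is a cartesian model structure on $\sSet$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item A map is a fibration (resp.\ trivial fibration) if and only if there exists a function assigning a solution to each lifting problem against a horn (resp.\ boundary) inclusion.
\item $X$ is cofibrant if and only if degeneracy of its simplices is decidable. Then the Eilenberg--Zilber lemma holds for $X$, and $X$ is built by attaching its nondegenerate simplices. A map between cofibrant objects is a cofibration if and only if it is levelwise a decidable inclusion.
\item If $X$ is cofibrant, then each $\Ex^kX\to\Ex^{k+1}X$ is a cofibration, and $X\to\Ex^\infty X$ is a trivial cofibration into a Kan complex.
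\end{enumerate}
\end{thm}

We also use the elementary theory of model categories with functorial factorizations: the description of the homotopy category, saturation, Ken Brown's lemma, the gluing lemma, and derived adjunctions. The usual proofs are constructive; cf.~\cite{Hen20}. Let $QX\to X$ be a functorial trivial fibration with cofibrant domain. For $X\in\sSet^A$ write $|X|=\sum_aX_a$.

\begin{lem}\label{lem:projective}
There is a model structure on $\sSet^A$, with functorial factorizations, in which $f$ is a weak equivalence or fibration just when $|f|$ is. Every restriction $u^*$ preserves weak equivalences and fibrations. If $u$ is a discrete fibration, then $u^*$ is also left Quillen.
\end{lem}
\begin{proof}
Run the small object argument for $\omega$ steps on the maps $A(a,-)\times(K\to\Delta^n)$, with $K$ ranging over boundaries or over horns, attaching one cell for every lifting problem. Each step is levelwise a decidable inclusion. So each lifting problem for the right factor appears at a least stage, which specifies a solution. The left factor lifts, by recursion, against any map with specified solutions. In the case of horns, $|-|$ sends the left factor to a specified sequence of horn attachments in $\sSet$, so it is a weak equivalence. The retract argument now gives the model structure.

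If $u$ is a discrete fibration, then $u_*$ takes products over the fibers of $u$. It preserves maps with specified solutions, so $u^*$ is left Quillen. Any $u^*$ clearly preserves fibrations and trivial fibrations. Hence reindexing along a function between sets is both left and right Quillen, so it preserves all weak equivalences. The same follows for arbitrary $u^*$.
\end{proof}

Let $\Space(A)$ be the localization of $\sSet^A$ at its weak equivalences. To obtain right Kan extensions we use the bar construction of~\cite{BK}, with a correction: $NA$ need not be cofibrant, since being an identity arrow need not be decidable.

For $X\in\sSet^A$, let $hX$ have as $n$-simplices the pairs $(\sigma:[n]\to A,\ x\in(X_{\sigma 0})_n)$. Put
\[ HX=QNA\times_{NA}hX,\qquad (\mathbb{B}X)_a=HX\times_{NA}N(A/a). \]

\begin{lem}\label{lem:bar}
The functor $\mathbb{B}$ preserves colimits, $\colim_A\mathbb{B}X=HX$, and there is a natural weak equivalence $\mathbb{B}X\to X$. If $|f|$ is a cofibration between cofibrant objects, then $\mathbb{B}f$ is a cofibration in $\sSet^A$.
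\end{lem}
\begin{proof}
An $n$-simplex of $(\mathbb{B}X)_a$ is an $n$-simplex of $HX$ together with an arrow $\sigma n\to a$, which gives the first two claims. Consider
\[ |\mathbb{B}X|\longrightarrow{\textstyle\sum_a}\,hX\times_{NA}N(A/a)\longrightarrow|X|. \]
The first map is a pullback of $QNA\to NA$. The second transports $x$ along $\sigma0\to a$. It is a simplicial homotopy equivalence, whose section and homotopy are induced by the terminal objects of the categories $A/a$.

A simplex of $HX$ is in the image of a degeneracy $s_i$ just when its components in $QNA$ and $|X|$ both are. So $HX$ is cofibrant if $|X|$ is, and $Hf$ is a cofibration for $f$ as stated. It remains to see that the cocontinuous functor $K\mapsto K\times_{NA}N(A/-)$ preserves cofibrations (cf.~\cite{HM}). For a simplex $\sigma:\Delta^n\to NA$, it sends $\partial\Delta^n\to\Delta^n$ to a pushout of $A(\sigma n,-)\times(\partial\Delta^n\to\Delta^n)$. Indeed, in both maps the new simplices are the pairs of a surjection onto $[n]$ and an arrow out of $\sigma n$.
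\end{proof}

\begin{thm}\label{thm:derivator}
$\Space$ is a derivator. The localizer $\W_\infty$ associated to its terminal object consists of the functors whose nerves are weak equivalences.
\end{thm}
\begin{proof}
A morphism from a cofibrant to a fibrant diagram is represented by a map in $\sSet^A$, so saturation gives (Der2). In (Der1), restriction to each summand is both left and right Quillen, so it preserves cofibrant objects, fibrant objects and cylinders. The comparison functor is bijective on objects, and it is fully faithful because we can choose representatives and homotopies over a projective set.

The Quillen adjunctions $u_!\dashv u^*$ give (Der3L). In (Der4L), the projection $r:(u/v)\to A$ is a discrete fibration, so $r^*$ preserves cofibrant objects. On a cofibrant object the derived mate is therefore the ordinary mate, which is invertible.

For (Der3R), let $u:A\to B$. The functor $\mathbb{B}u^*$ is a cocontinuous functor between presheaf categories, so it has a right adjoint. By Lemma~\ref{lem:bar} it sends sums of generating cofibrations to cofibrations, and it preserves weak equivalences. So it is left Quillen, and its derived functor is isomorphic to $u^*:\Space(B)\to\Space(A)$.

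Finally, for $p:E\to I$, the diagram $\mathbb{B}*$ is a cofibrant replacement of $*$ in $\sSet^E$. Hence $p_!*\cong QNE$ in $\Space(I)$, naturally in $E$.
\end{proof}

Induction on skeleta needs care, since we cannot assume that a countable sum of weak equivalences is a weak equivalence. The following form of it is valid.

\begin{lem}\label{lem:induction}
Let $(f_n)_{n\in\N}$ be maps of simplicial sets, with $f_0$ a weak equivalence. Suppose that for every function $\nu:S\to\N$, if $\sum_sf_{\nu(s)}$ is a weak equivalence, then so is $\sum_sf_{\nu(s)+1}$. Then $\sum_nf_n$ is a weak equivalence.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:projective} we may assume that $f$ is a map between fibrant and cofibrant objects of $\sSet^\N$. Let $S_n$ be the set of homotopy inverses of $f_n$ equipped with the two simplicial homotopies. Then $\sum_sf_{\nu(s)}$ is a weak equivalence just when $\nu$ lifts to $\sum_nS_n$. Applying the hypothesis to the projection $\sum_nS_n\to\N$ gives a family of functions $S_n\to S_{n+1}$. Recursion then gives an element of $\prod_nS_n$.
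\end{proof}

\begin{lem}\label{lem:lambda}
If $X$ is cofibrant, then $\lambda_X:N(\Delta/X)\to X$ is a weak equivalence.
\end{lem}
\begin{proof}
Call $Z$ good if $\lambda_Z$ is a weak equivalence. Nerves are good, by Proposition~\ref{prop:simplicial} for $\W_\infty$. The $k$-simplices of $N(\Delta/Z)$ form the set $\sum_{[n_0]\to\cdots\to[n_k]}Z_{n_k}$. So $N(\Delta/-)$ preserves colimits, takes cofibrant values, and sends levelwise decidable inclusions to cofibrations. In particular, any reindexing of a good sum is good.

Put $Y=X+\sum_m\partial\Delta^m$, and apply Lemma~\ref{lem:induction} to the components of $\lambda$ at $\sk_{n-1}Y$, where $\sk_{-1}Y=\emptyset$. The sum $\sum_s\sk_{\nu(s)}Y$ is the pushout of
\[ {\textstyle\sum_s}\sk_{\nu(s)-1}Y\longleftarrow{\textstyle\sum_{s,y}}\partial\Delta^{\nu(s)}\longrightarrow{\textstyle\sum_{s,y}}\Delta^{\nu(s)}, \]
where $y$ runs over the nondegenerate $\nu(s)$-simplices of $Y$. The right-hand object is a nerve. If the left-hand one is good, then so is the middle one, by reindexing, because $\partial\Delta^m$ is a summand of $\sk_{m-1}Y$. The gluing lemma then shows that the pushout is good.

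Thus $\sum_n\sk_nY$ is good. The skeletal sequence and its image under $N(\Delta/-)$ are specified sequences of cell attachments, hence cofibrant in $\sSet^\omega$. Taking colimits shows that $Y$, and so $X$, is good.
\end{proof}

\section{\texorpdfstring{$\Space$}{Space} is a relative free cocompletion}\label{sec:space}

We now compare weak equivalences with the $\W$-maps of an arbitrary localizer $\W$. Applying (L5) over $\Delta/Y$ gives the following \textbf{fiber criterion}. A map $X\to Y$ in $\sSet^I$ is a $\W$-map if the family $(X\times_Y\Delta^n\to\Delta^n)$, indexed by all the simplices of $|Y|$, is a $\W$-map.

\begin{lem}\label{lem:kan}
The following maps in $\sSet^I$ are $\W$-maps:
\begin{enumerate}[label=(\alph*)]
\item the projections $X\times NK\to X$, where $K\to\one$ is in $\W_\one$;
\item simplicial homotopy equivalences;
\item the maps $QX\to X$;
\item weak equivalences between fibrant objects.
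\end{enumerate}
\end{lem}
\begin{proof}
In (a), the family of fibers is the nerve of a family of projections $[n]\times K\to[n]$. This is in $\W$ by (L2) and Lemma~\ref{lem:basic}(b), so Proposition~\ref{prop:simplicial} applies. Part (b) follows by taking $K=\two$ and using (L1).

In (c), the sum of the fibers is a trivial fibration. Its codomain is cofibrant, and so is its domain, being a subobject of a product of two cofibrant objects. So it is a simplicial homotopy equivalence. For $f$ as in (d), the map $Qf$ is a simplicial homotopy equivalence, so (b) and (c) apply. In both cases the homotopy inverses and homotopies automatically lie over the index set, since it is discrete.
\end{proof}

The ray is what is needed to pass from Kan complexes to all simplicial sets. We use the bisimplicial proof that $X\to\Ex X$ is a weak equivalence (cf.~\cite{LTW}), but we must apply it to all the iterates $\Ex^k$ at once.

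\begin{prop}\label{prop:ray}
If $L\to\one$ is in $\W_\one$, then every weak equivalence in $\sSet^I$ is a $\W$-map.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:kan}(c,d) and Theorem~\ref{thm:KQ}(c), it suffices to treat $X\to\Ex^\infty X$ for cofibrant $X\in\sSet^I$. Note that $\Ex$ commutes with sums.

First, suppose that two families of maps $f_j,g_j:Y_j\to Z_j$ are joined by specified finite zigzags of simplicial homotopies, whose lengths may depend on $j$. Padding with constant homotopies gives a map $Y\times NL\to Z$, whose composites with two sections of $Y\times NL\to Y$ are $f$ and $g$. By Lemma~\ref{lem:kan}(a), $f$ and $g$ become equal on inverting the $\W$-maps. So a family with specified inverses up to such zigzags is a $\W$-map.

Second, each $\Sd^k\Delta^m$ has a specified zigzag of homotopies from the identity to a constant map (cf.~\cite{BM}). It is the nerve of $\sd^k[m]$, where $\sd$ takes a finite poset to its poset of nonempty chains. Since $\sd$ preserves constant maps, it is enough to turn an inequality $f\le g$ of monotone maps between finite posets into a zigzag from $\sd f$ to $\sd g$. Change $f$ into $g$ one value at a time, always at a maximal point where they differ, using a fixed enumeration to select it. This reduces us to the case where they differ at one point. Then $f(c)\cup g(c)$ is a chain for each chain $c$, and $\sd f\le f\cup g\ge\sd g$.

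Third, the family $(X\to\Ex^kX)_k$ is a $\W$-map over $I\times\N$. For this, consider the bisimplicial sets $Z^k_{mn}=\sSet(\Sd^k\Delta^m\times\Delta^n,X)$ and the maps
\[ X_n\xrightarrow{\ \alpha^k\ }Z^k_{mn}\xleftarrow{\ \beta^k\ }(\Ex^kX)_m. \]
They commute with the maps $Z^0\to Z^k$ and $X\to\Ex^kX$. The category $(\Delta\times\Delta)/Z$ is the contravariant Grothendieck construction of the categories of simplices of the rows of $Z$, and also of those of its columns. By Lemma~\ref{lem:basic}(c), the functor $(\Delta\times\Delta)/-$ therefore sends a map into $\W$ if its family of rows, or of columns, is a $\W$-map.

For fixed $m$, the map $\alpha^k$ is $X\to X^{\Sd^k\Delta^m}$. These form a $\W$-map, as a family in $(i,k,m)$, by the first two steps. For fixed $n$, the map $\beta^k$ is $\Ex^k$ applied to $X\to X^{\Delta^n}$. These form a simplicial homotopy equivalence, because $\Ex^k$ preserves products and we have $\Delta^1\to\Ex^k\Delta^1$. Apply 2-out-of-3, first with $\alpha$ and then with $\beta$. We find that the family $(\Delta/X)\times\Delta\to(\Delta/\Ex^kX)\times\Delta$ is in $\W$. As $\Delta$ has a terminal object, the claim follows.

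Finally, let $F(k)=\Delta/\Ex^kX$ for $k\in\omega$. The functor $\Delta/X\to\Delta/\Ex^\infty X$ factors as
\[ F(0)\longrightarrow\omega\times F(0)\longrightarrow\tint F\longrightarrow\Delta/\Ex^\infty X. \]
The first map has an adjoint, and the second is in $\W_I$ by the third step and Lemma~\ref{lem:basic}(b). The last is the contravariant Grothendieck construction of the posets $\{k\mid y\in\Ex^kX\}$, for $y$ a simplex of $\Ex^\infty X$. Each of these has a least element, since the inclusions $\Ex^kX\to\Ex^{k+1}X$ are decidable. So the last map is in $\W_I$ too.
\end{proof}

\begin{thm}\label{thm:space}
$\W_\infty$ is the least localizer containing $L\to\one$, and $\Space\simeq\Hot_{\W_\infty}$. Hence $\Space$ is a relative free cocompletion of a point. For every left derivator $\D$, evaluation at $*$ is an equivalence from $\cchom(\Space,\D)$ to the full subcategory of objects $M\in\D(\one)$ for which $\colim_LM_L\to M$ is invertible.
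\end{thm}
\begin{proof}
The inclusion of $0$ in $NL$ is a specified sequence of horn attachments, so $L\to\one$ is in $\W_\infty$. Minimality follows from Propositions~\ref{prop:ray} and~\ref{prop:simplicial}.

Lemma~\ref{lem:kan}(c) for $\W_\infty$ says that $N(\Delta/QX)\to N(\Delta/X)$ is a weak equivalence. With Lemma~\ref{lem:lambda}, this shows that every $\lambda_X$ is a weak equivalence. So the $\W_\infty$-maps are exactly the weak equivalences, and Proposition~\ref{prop:simplicial} gives $\Space\simeq\Hot_{\W_\infty}$. The rest follows from Corollary~\ref{cor:classify} and Theorem~\ref{thm:universal}, since $\W_\infty\subseteq\W^M$ just when $\W^M$ contains $L\to\one$.
\end{proof}

\section{Reflective localizations}\label{sec:reflective}

A \textbf{reflective localization} of a prederivator $\D$ is a full replete sub-prederivator $\T$, with specified reflections $R:\D(A)\to\T(A)$, such that every $u^*$ takes reflection maps to reflection maps. We will use the standard fact that an endofunctor $R$ with a transformation $\eta:1\to R$ is a reflection onto its essential image if $R\eta$ and $\eta R$ are invertible.

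\begin{lem}\label{lem:reflective}
If $\D$ satisfies (Der2), (Der3L) and (Der4L), then so does any reflective localization $\T$, and $R$ is a cocontinuous morphism. Axioms (Der1) and (Der3R) are also inherited. If $\D=\Hot_\W$, then $\T$ is a relative free cocompletion of a point.
\end{lem}
\begin{proof}
The left extensions in $\T$ are $Ru_!$. Since $R$ commutes with restriction, (Der4L) and cocontinuity follow, while (Der2) is immediate. Composing with $R$ gives the quasi-inverse in (Der1). Since $u^*$ preserves the maps inverted by $R$, its right adjoint $u_*$ preserves $\T$.

For the last claim, let $\W'$ be the localizer of $R*\cong*$ computed in $\T$. By cocontinuity and (Der2), $\W'_A$ consists of the maps of $\Cat^A$ inverted by $R$. So $R$ induces $\Hot_{\W'}\to\T$. If we write a reflection map as $w^{-1}f$, then $f\in\W'_A$, so reflection maps become invertible in $\Hot_{\W'}$. Hence $\T\subseteq\Hot_\W\to\Hot_{\W'}$ is an inverse equivalence, and Corollary~\ref{cor:classify} applies.
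\end{proof}

Unlike~\cite[Theorem 7.3]{Shu}, this requires no distributivity hypothesis.

\begin{thm}\label{thm:reflective}
$\Space$ is equivalent to the reflective localization of $\Hot$ consisting of the objects isomorphic to fibrant diagrams of simplicial sets.
\end{thm}
\begin{proof}
Use the presentation of Proposition~\ref{prop:simplicial}, and let $\eta:1\to R$ be a functorial fibrant replacement on $\sSet^A$. Every $\W_{\min}$-map is a $\W_\infty$-map, hence a weak equivalence. By Lemma~\ref{lem:kan}(d), $R$ sends weak equivalences to $\W_{\min}$-maps, and $\eta_X$ is a $\W_{\min}$-map when $X$ is fibrant. So $R$ descends to $\Hot(A)$, where $R\eta$ and $\eta R$ are invertible. It also descends to a functor from $\Space(A)$ to this reflective subcategory, inverse to the canonical one. Any weak equivalence with fibrant codomain is a reflection map, and such maps are preserved by restriction.
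\end{proof}

\begin{defn}
Let $n\ge0$. A Kan complex is an \textbf{$n$-groupoid of type $\mathsf{ex}$} if it is $(n+1)$-coskeletal. It is \textbf{of type $\mathsf{reg}$} if in addition its $(n+1)$-simplices are determined by their boundaries. It is \textbf{of type $\mathsf{set}$} if, further, any two $n$-simplices that are homotopic relative to their boundary are equal. Let $\Space_n^\epsilon(A)\subseteq\Space(A)$ consist of the objects isomorphic to fibrant diagrams of $n$-groupoids of type $\epsilon$.
\end{defn}

In the three cases, the $n$-simplices with a given boundary and the homotopies between them form respectively a setoid, an equivalence relation, and a set with its equality relation. These are the three enrichments in~\cite[Conjecture 8.1]{Shu}.

\begin{thm}\label{thm:truncations}
For every $n\ge0$ and $\epsilon\in\{\mathsf{ex},\mathsf{reg},\mathsf{set}\}$, the prederivator $\Space^\epsilon_n$ is a reflective localization of $\Space$, and hence of $\Hot$. It is a derivator and a relative free cocompletion of a point.
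\end{thm}
\begin{proof}
We give an endofunctor $\tau$ of the category of Kan complexes that reflects onto those of type $\epsilon$, commutes with sums, and preserves trivial fibrations. By Ken Brown's lemma it then preserves weak equivalences. Applied objectwise to fibrant diagrams, it commutes with restriction and descends to the required reflection, and Lemma~\ref{lem:reflective} gives the rest. The functors are classical (cf.~\cite[\S2.3.4]{Lur}); the point is that each filler we need is either specified or unique.

For $\mathsf{ex}$, take $\tau=\cosk_{n+1}$. A horn in $\tau X$ of dimension $m\le n+2$ is a horn in $X$, and has a specified filler. For larger $m$ it has a unique filler, since $\sk_{n+1}\Lambda^m_k=\sk_{n+1}\Delta^m$. Trivial fibrations are preserved because $\sk_{n+1}$ sends each boundary inclusion to itself or to an isomorphism.

In the other cases, call two maps $\sk_n\Delta^m\to X$ \emph{equivalent} if they are equal (for $\mathsf{reg}$), or homotopic relative to $\sk_{n-1}\Delta^m$ (for $\mathsf{set}$). Let $\tau X$ be the quotient of $X$ identifying simplices with equivalent restrictions. It agrees with $X$ in dimensions at most $d$, where $d=n$ for $\mathsf{reg}$ and $d=n-1$ for $\mathsf{set}$. Its simplices are determined by their $n$-skeleta. We use three facts about $z:\sk_n\Delta^m\to X$, each involving only finitely many choices.
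\begin{enumerate}
\item Every map $\sk_n\Delta^m\to\tau X$ lifts to some $z$, uniquely up to equivalence.
\item Whether $z$ extends over $\Delta^m$ depends only on its equivalence class, by homotopy extension.
\item If $m>n$ and $z$ extends over each $(n+1)$-face containing the vertex $k$, then it extends over $\Delta^m$. Indeed, the larger faces containing $k$ can be attached along their horns at $k$, in order of dimension.
\end{enumerate}

Consider a horn $\Lambda^m_k\to\tau X$. If $m\le d+1$, use its specified filler in $X$. If $m\ge n+2$, it has a unique filler by (1)--(3). There remains $m=n+1$ for $\mathsf{set}$. Here we lift the horn to $X$ and fill it. Two such fillers $x,x'$ have horns that are homotopic relative to the $(n-1)$-skeleton. Extending along
\[ (\Lambda^{m}_k\times\Delta^1)\cup(\Delta^{m}\times\partial\Delta^1)\longrightarrow\Delta^{m}\times\Delta^1 \]
shows that $x$ and $x'$ are identified in $\tau X$. So the filler is again unique, and $\tau X$ is a Kan complex.

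Next let $f$ be a trivial fibration of Kan complexes, and consider a lifting problem of $\partial\Delta^m\to\Delta^m$ against $\tau f$. If $m\le d$, use the specified solution for $f$. If $m>n$, lift the $n$-skeleton to $z$. Then $fz$ extends by (2), so $z$ extends, and this gives the unique solution. If $m=n$ for $\mathsf{set}$, lift a representative; the resulting class is unique because $f$ lifts homotopies relative to the boundary.

Finally, $\tau X$ has type $\epsilon$. A map $\partial\Delta^m\to\tau X$ with $m\ge n+2$ is filled by the unique filler of any of its horns, since simplices are determined by their $n$-skeleta. For $\mathsf{set}$, a homotopy of $n$-simplices relative to the boundary is constant, because the prism is obtained from its base and sides by attaching $(n+1)$-dimensional horns. If $X$ already has type $\epsilon$, then no two distinct simplices are identified. So $X\to\tau X$ is the reflection.
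\end{proof}

\begin{eg}
We have $\Space_0^{\mathsf{ex}}\simeq\Setex$, so this family extends the main example of~\cite{Shu}. Both are relative free cocompletions, so by Corollary~\ref{cor:classify} it suffices to compare their localizers. Let $\Gamma X$ be the setoid of vertices of $X$ and zigzags of edges. By~\cite[Proposition 5.12]{Shu}, $u$ is a $\Setex$-equivalence just when $\Gamma Nu$ is an isomorphism of setoids.

The functor $\Gamma$ inverts trivial fibrations, simplicial homotopy equivalences, and $X\to\Ex^\infty X$ for cofibrant $X$, hence all weak equivalences. It also inverts $X\to\cosk_1X$. Conversely, suppose $f$ is a map of 1-coskeletal Kan complexes with $\Gamma f$ invertible. Passing to its mapping path space, we may assume $f$ is a fibration. An inverse of $\Gamma f$, corrected by 1- and 2-dimensional horn fillers, specifies solutions to boundary lifting problems in dimensions $0$ and $1$. In higher dimensions there are unique solutions. So $f$ is a weak equivalence, and the localizers agree.
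\end{eg}

\section{Limits and countable choice}\label{sec:choice}

It remains to decide whether $\Hot$ is itself a derivator.

\begin{thm}\label{thm:choice}
The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item Countable choice holds.
\item $\colim_LM_L\to M$ is invertible for every left derivator $\D$ and $M\in\D(\one)$.
\item $\Space$ is free among all left derivators.
\item Some derivator is free among all left derivators; that is, $\Hot$ is a derivator.
\end{enumerate}
They imply the following statement, and under excluded middle are equivalent to it.
\begin{enumerate}[label=(\roman*),start=5]
\item Some derivator is free among all derivators.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of the forward implications]
Assume (i), and let $\W$ be any localizer. The functor $L\to\omega$ given by $n\mapsto\lceil n/2\rceil$ has slices $L_{2k}\to[k]$. Each of these is in $\W_\one$ by Lemma~\ref{lem:basic}(a), so the family is in $\W_\N$ by (L3). By (L5), and since $\omega$ has an initial object, $L\to\one$ is in $\W_\one$. This proves (ii). Theorem~\ref{thm:space} gives (ii)$\Rightarrow$(iii), and (iii)$\Rightarrow$(iv)$\Rightarrow$(v) is clear.
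\end{proof}

For the converses we need an invariant that can distinguish the ray from a point. It resembles the set of components of an ultrapower.

Projective sets are closed under projective-indexed sums: given a surjection onto $\sum_pP_p$, choose a section over $P_p$ for each $p$. In particular they are closed under binary products. A \textbf{projective partition} of a set $S$ is the family of fibers $S_p$ of a function from $S$ to a projective set.

For a category $E$ and $x,y:S\to E_0$, write $x\sim y$ if there is a projective partition such that, for each $p$, the restrictions of $x$ and $y$ are joined by a finite zigzag in the category $E^{S_p}$. By the closure properties just noted, this is an equivalence relation, and it is \emph{local}: it holds if it holds on each part of a projective partition. Let $\pi(S,E)$ be the quotient of $E_0^S$ by $\sim$.

\begin{lem}\label{lem:tame}
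The functors $u$ over $I$ such that $\pi(S,u)$ is bijective for all small $S$ form a localizer. Hence each $\pi(S,-)$ descends to a functor on $\Hot(I)$.
\end{lem}
\begin{proof}
Axioms (L1) and (L4) are clear. For (L2), we have $\pi(S,e^*E)=J^S\times_{I^S}\pi(S,E)$. For (L3), if $E=\sum_{p\in P}E_p$ with $P$ projective, then the fiber of $\pi(S,E)$ over a function $S\to P$ is $\prod_p\pi(S_p,E_p)$, by choice over $P$ and locality.

For (L5), let $u:E\to F$ and $q:F\to C$ satisfy the hypothesis. Define $\sigma:F_0^S\to\pi(S,E)$ by sending $y$ to the image of $(y,1_{qy})$ under
\[ \pi(S,F/C_0)\cong\pi(S,E/C_0)\longrightarrow\pi(S,E). \]
Then $u\sigma(y)=[y]$ and $\sigma(ux)=[x]$. The first equation gives surjectivity.

Suppose $y\to y'$ is an arrow of $F^S$ lying over $\gamma:qy\to qy'$. If $(ux,\alpha)\sim(y,1)$, then $(ux,\gamma\alpha)\sim(y,\gamma)\sim(y',1)$. Thus $\sigma(y)=\sigma(y')$. So if $ux$ and $ux'$ are joined by a zigzag in $F^S$, then $x\sim x'$. Applying this on each part of a projective partition, and using locality, gives injectivity.
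\end{proof}

\begin{lem}\label{lem:cc}
If there is a surjection $w:S\to\N=\operatorname{ob}L$ that is equal in $\pi(S,L)$ to the constant function $0$, then countable choice holds.
\end{lem}
\begin{proof}
An arrow of $L^{S_p}$ changes each coordinate by at most $1$. So $w$ is bounded on each part of some projective partition $(S_p)_{p\in P}$. Choose bounds $b:P\to\N$. Since $w$ is surjective, $P$ has an element $p_0$ and $b$ takes arbitrarily large values. So we can choose $\rho:P\to P$ with $b(\rho p)>b(p)$. The elements $p_n=\rho^np_0$ then satisfy $b(p_n)\ge n$.

Given a surjection onto $\N$, choose for each $p\in P$ a section $j_p$ over the finite set $\{0,\dots,b(p)\}$. Then $n\mapsto j_{p_n}(n)$ is a section over $\N$.
\end{proof}

Limits enter through the family of spaces of paths from $0$ to $n$ in the ray. Define $i_0,i_1:\N\to\N\times L$, over $\N$, by $i_0(n)=(n,0)$ and $i_1(n)=(n,n)$.

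\begin{lem}\label{lem:paths}
Let $\T$ be a derivator and $t\in\T(\one)$, and form $\br{-}$ using $t$. There is a morphism $k:K\to t_\N$ in $\T(\N)$ such that $\br{i_0}_\N\circ k=\br{i_1}_\N\circ k$, and such that for each $n$ there is a morphism $t\to n^*K$.
\end{lem}
\begin{proof}
Let $\Pi=(\cdot\rightrightarrows\cdot)$, and let $Z\in\Cat^{\N\times\Pi}$ be the pair $i_0,i_1$. Let $K$ be the right extension of $Z\odot t$ along $\N\times\Pi\to\N$. The counit gives $k$ and the equation.

By (Der4R), $n^*K$ is the limit of $Z_n\odot t$, where $Z_n$ is the pair $0,n:\one\rightrightarrows L$. This contains $Z'_n=(\one\rightrightarrows L_n)$, and $Z'_n\to*$ is in $\W^t_\Pi$. So we have a map $t_\Pi\cong Z'_n\odot t\to Z_n\odot t$, whose transpose is the desired morphism.
\end{proof}

\begin{proof}[Proof of (iv)$\Rightarrow$(i)]
Apply Lemma~\ref{lem:paths} to $*\in\Hot(\one)$. Then $K$ is a category over $\N$, and $k$ is its projection to the terminal object $\N$ of $\Hot(\N)$. Let $w:S=K_0\to\N$ be this projection on objects. Applying $\pi(\one,-)$ to $*\to n^*K$ shows that each fiber of $w$ is inhabited. Applying $\pi(S,-)$ to $i_0k=i_1k$, and evaluating at the identity of $K_0$, shows that $w\sim0$. Now use Lemma~\ref{lem:cc}.
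\end{proof}

Under hypothesis (v) we cannot test against $\Hot$. We need a derivator, with limits, that sees the relation $\sim$.

Assume excluded middle and fix a small set $S$. Projective partitions generate a Grothendieck topology on the poset of subsets of $S$; the covering sieves are those containing such a partition. For a category $A$, let $\widetilde A$ have as objects the pairs $(U,a)$ with $U\subseteq S$ and $a\in A^U$. A morphism $(U,a)\to(V,b)$ is an inclusion $V\subseteq U$ together with an arrow $a|_V\to b$ in $A^V$. Let $\mathscr S(A)$ be the category of functors $X:\widetilde A\to\Set$ such that
\[ X(U,a)\longrightarrow{\textstyle\prod_p}X(U_p,a|_{U_p}) \]
is bijective for every projective partition of $U$. Let $\mathscr U(A)$ consist of those whose values are subsingletons.

\begin{lem}\label{lem:sheaves}
Under excluded middle, $\mathscr S$ and $\mathscr U$ are derivators. There is a cocontinuous morphism $\supp:\mathscr S\to\mathscr U$, where $(\supp X)(U,a)$ is inhabited just when $X$ is inhabited on each part of some projective partition of $U$.
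\end{lem}
\begin{proof}
The prederivator $A\mapsto\Set^{\widetilde A}$ satisfies (Der2), (Der3L) and (Der3R). For $u:A\to B$, consider the comma category that computes $u_!X$ at $(U,b)$. The objects whose first coordinate is $U$ form a reflective, hence final, subcategory. So $(u_!X)(U,-)$ is the left Kan extension of $X(U,-)$ along $u^U$. Since $(-)^U$ preserves comma squares, (Der4L) holds.

For each $(U,a)$, sheafify the presheaf $V\mapsto X(V,a|_V)$ on the subsets of $U$, and take its sections over $U$. This is functorial in $(U,a)$, and defines a reflection onto $\mathscr S(A)$ that commutes with restriction. Likewise $\supp$ is a reflection of $\mathscr S$ onto $\mathscr U$ that commutes with restriction.

By Lemma~\ref{lem:reflective}, only (Der1) for $\mathscr S$ remains. Given $X_p\in\mathscr S(A_p)$ for $p$ in a projective set, put $X(U,a)=\prod_pX_p(U_p,a|_{U_p})$, where $U_p=a^{-1}(A_p)$. This lies in $\mathscr S(\sum_pA_p)$. It restricts to each $X_q$, because equality of indices is decidable and the value of a sheaf at $\emptyset$ is a singleton. By the sheaf condition, this construction is also inverse to restriction on the other side.
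\end{proof}

We also use the derivator $\Setpos$ of~\cite[Example 5.14]{Shu}. An object of the preorder $\Setpos(A)$ is a family of sets $X_a$, with a function $X_a\to X_{a'}$ for each arrow $a\to a'$. We have $X\le Y$ if there exists a family of functions $X_a\to Y_a$. Left extension along $u:A\to I$, for $I$ a set, is given by $(u_!X)_i=\sum_{ua=i}X_a$.

\begin{proof}[Proof of (v)$\Rightarrow$(i) under excluded middle]
Let $\T$ be a derivator that is free on $t$ among derivators, and take $K$ as in Lemma~\ref{lem:paths}. Let $G_0:\T\to\Setpos$ be cocontinuous with $G_0t\cong*$. Then $G_0K$ is a family of inhabited sets $S_n$. Put $S=\sum_nS_n$, with its surjection $w:S\to\N$, and form $\mathscr S$ and $\mathscr U$ for this $S$.

Define $\Phi:\Setpos\to\mathscr U$ by letting $(\Phi X)(U,a)$ be inhabited just when $\prod_{s\in U}X_{a(s)}$ is. This is a sheaf, by choice over projective sets. For $u:A\to I$, the value $(\Phi u_!X)(U,i)$ is inhabited just when $(\Phi X)(U,a)$ is inhabited for some $a$ with $ua=i$. So $\Phi$ is cocontinuous.

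Let $G:\T\to\mathscr S$ be cocontinuous with $Gt\cong*$. Both $\supp\circ\, G$ and $\Phi\circ G_0$ are cocontinuous and send $t$ to the terminal object, so they are isomorphic. The identity of $S$ shows that $(\Phi G_0K)(S,w)$ is inhabited. Hence $(GK)(U,w|_U)$ is inhabited for each part $U$ of some projective partition of $S$.

By the formula for left extensions in Lemma~\ref{lem:sheaves}, $G\br{\N\times L}_\N$ is the sheafification of $(U,\nu)\mapsto\pi_0(L^U)$. The maps $G\br{i_0}_\N$ and $G\br{i_1}_\N$ from the terminal object pick out the components of $0$ and of $\nu$. They agree after composition with $Gk$. So $0$ and $w$ are equal in the sheafification on each part $U$, and therefore $w\sim0$ by locality. Lemma~\ref{lem:cc} completes the proof of Theorem~\ref{thm:choice}.
\end{proof}

\begin{rmk}
Countable choice fails in Cohen's first model~\cite{Jec}, which has a universe if it is built over a model with an inaccessible cardinal. So, assuming that such a cardinal is consistent, none of (i)--(v) is provable in ZF with a universe, or in any weaker constructive theory.
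\end{rmk}

\section{Conclusions and questions}

The obstruction in Theorem~\ref{thm:choice} is not particular to simplicial sets. Suppose a left derivator, cubical or otherwise, is free among all left derivators. If it has limits, then (iv) holds, and if the ray is contractible in it, then (ii) holds. Either way we obtain countable choice. On the other hand, Shulman's test can be repaired by adding condition (ii) to the axioms for a left derivator. This changes nothing classically, and by Theorem~\ref{thm:space} the constructive Kan--Quillen homotopy theory then passes the test with no choice at all.

\begin{rmk}
A footnote in~\cite[\S3]{Shu} suggests that it may be more natural to require (Der1) only for finite sums. Our arguments for the converses apply with ``projective'' replaced by ``finite'' throughout, since finite sets admit choice and are closed under finite sums. The surjection $w$ in Lemma~\ref{lem:cc} would then be bounded, which is absurd. With that definition, therefore, no derivator is free among all derivators, even in ZFC with a universe.
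\end{rmk}

Shulman also considers \textbf{ana-derivators}, in which $u^*$ is an equivalence whenever $u$ is fully faithful and essentially surjective. Localizers give a free cocompletion in this setting too. Let $\W_{\mathsf{ana}}$ be the least localizer with the following descent property: if $e:J\to I$ is surjective and $e^*u\in\W_J$, then $u\in\W_I$.

\begin{prop}
$\Hot_{\W_{\mathsf{ana}}}$ is a left ana-derivator, and is free among left ana-derivators.
\end{prop}
\begin{proof}
Let $u:A\to B$ be fully faithful and essentially surjective. The unit in Proposition~\ref{prop:hot} is invertible because $u$ is fully faithful. The functor $u^*$ is conservative, by Lemma~\ref{lem:fractions} and descent along the surjection $\{(a,b,\beta:ua\cong b)\}\to B_0$. Hence $u^*$ is an equivalence.

Now let $\D$ be a left ana-derivator and $e:J\to I$ a surjection. Let $E$ be the kernel pair of $e$, regarded as a groupoid with $E_0=J$. Then $\D(I)\to\D(E)$ is an equivalence, so $e^*$ is conservative by (Der2). Thus every $\W^M$ has the descent property, and Theorem~\ref{thm:universal} applies.
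\end{proof}

This supplies the absolute universal property asked for in~\cite[Conjecture 8.4]{Shu}. We have not identified this left derivator with a theory of $\infty$-groupoids and anafunctors, nor addressed the exactness properties in Conjectures~8.2 and~8.3 of that paper. Two other questions remain. Is there an explicit description of $\W_{\min}$ when countable choice fails? And is excluded middle needed for the implication (v)$\Rightarrow$(i)?

\begin{thebibliography}{LTW79}

\bibitem[BM12]{BM} J.~A. Barmak and E.~G. Minian. Strong homotopy types, nerves and collapses. \emph{Discrete Comput. Geom.} 47, 2012.

\bibitem[BK72]{BK} A.~K. Bousfield and D.~M. Kan. \emph{Homotopy limits, completions and localizations}. Lecture Notes in Math. 304, Springer, 1972.

\bibitem[Cis04]{Cis04} D.-C. Cisinski. Le localisateur fondamental minimal. \emph{Cah. Topol. G\'eom. Diff\'er. Cat\'eg.} 45(2):109--140, 2004.

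\bibitem[Cis08]{Cis08} D.-C. Cisinski. Propri\'et\'es universelles et extensions de Kan d\'eriv\'ees. \emph{Theory Appl. Categ.} 20(17):605--649, 2008.

\bibitem[CHS26]{CHS} T.~Coquand, J.~H\"ofer and C.~Sattler. Constructive higher sheaf models with applications to synthetic mathematics. arXiv:2605.15126, 2026.

\bibitem[GZ67]{GZ} P.~Gabriel and M.~Zisman. \emph{Calculus of fractions and homotopy theory}. Springer, 1967.

\bibitem[GSS22]{GSS} N.~Gambino, C.~Sattler and K.~Szumi{\l}o. The constructive Kan--Quillen model structure: two new proofs. \emph{Q. J. Math.} 73, 2022. arXiv:1907.05394.

\bibitem[Hel88]{Hel} A.~Heller. Homotopy theories. \emph{Mem. Amer. Math. Soc.} 71(383), 1988.

\bibitem[Hen19]{Hen19} S.~Henry. A constructive account of the Kan--Quillen model structure and of Kan's $\mathrm{Ex}^\infty$ functor. arXiv:1905.06160, 2019.

\bibitem[Hen20]{Hen20} S.~Henry. Weak model categories in classical and constructive mathematics. \emph{Theory Appl. Categ.} 35, 2020.

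\bibitem[HM15]{HM} G.~Heuts and I.~Moerdijk. Left fibrations and homotopy colimits. \emph{Math. Z.} 279, 2015.

\bibitem[H\"or21]{Hor} F.~H\"ormann. Higher stacks as diagrams. arXiv:2105.08479, 2021.

\bibitem[Jec73]{Jec} T.~Jech. \emph{The axiom of choice}. North-Holland, 1973.

\bibitem[LTW79]{LTW} D.~M. Latch, R.~W. Thomason and W.~S. Wilson. Simplicial sets from categories. \emph{Math. Z.} 164, 1979.

\bibitem[Lur09]{Lur} J.~Lurie. \emph{Higher topos theory}. Princeton University Press, 2009.

\bibitem[Mal05]{Mal} G.~Maltsiniotis. La th\'eorie de l'homotopie de Grothendieck. \emph{Ast\'erisque} 301, 2005.

\bibitem[Sat25]{Sat} C.~Sattler. A constructive $\infty$-groupoid model of homotopy type theory. Talk at TYPES 2025.

\bibitem[Shu21]{Shu} M.~Shulman. The derivator of setoids. arXiv:2105.08152, 2021.

\end{thebibliography}

\end{document}
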